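# Radiative corrections and vacuum birefringence in the minimal QED extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermion loops carry Lorentz violation into the photon sector of the Standard-Model Extension, where birefringence is very tightly constrained. We determine the complete one-loop birefringence at second order in the 44 observable coefficients $b,c,d,g,H$ of a Dirac fermion. For linear birefringence we also sum the leading power of the photon energy to all orders in the five tensors. The coefficient $b_\mu$ alone gives no birefringence at second order, so a bound on $b_T$ previously drawn from this mechanism does not follow. In contrast, every nonzero $H_{\mu\nu}$ or $g_{\lambda\mu\nu}$ gives a finite effect. Barring cancellations, existing polarimetry limits all six components of $H_{\mu\nu}$ to about $10^{-15}$ times the fermion mass, or $2\times10^{-15}$ GeV for the tau. Both $H$ and $g$ also generate dimension-six birefringence, which no minimal counterterm can remove.

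## I. Introduction

Low-energy departures from Lorentz symmetry are described by the Standard-Model Extension (SME) [1]. Its photon sector,

$$
\mathcal L_{photon}=-\tfrac14F^{\mu\nu}F_{\mu\nu}+\tfrac12\epsilon^{\kappa\lambda\mu\nu}A_\lambda(\hat k_{AF})_\kappa F_{\mu\nu}-\tfrac14F_{\kappa\lambda}(\hat k_F)^{\kappa\lambda\mu\nu}F_{\mu\nu},\tag{1}
$$

contains Lorentz-violating (LV) operators of every mass dimension from three upwards [2]. Those that make the vacuum birefringent have exceptionally strong limits [3]. It is therefore useful to know which fermion coefficients generate them through loops.

The first example was the Carroll-Field-Jackiw (CFJ) term induced by $b_\mu$ [4]. Its coefficient depends on the regularization, and vanishes when gauge invariance is imposed on the Lagrangian density [5]. Ferrari, Nascimento and Petrov [6] reviewed the later developments and proposed to use finite corrections of second order instead. Their main application was a limit on $b_T$ from the $k_F$ term of order $b^2$.

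For the other coefficients only partial results are available. The first-order divergences were found in [7], and the finite term linear in $g$ in [8]. Higher orders were computed for a $c_{\mu\nu}$ built from one vector [9] and for a totally antisymmetric $g_{\lambda\mu\nu}$ [10]. Reference [10] also related the divergences of order $d^2$ and $c^2$, and reported that the term of order $H^2$ vanishes, a conclusion repeated in [6].

Hernández-Juárez et al. [11] instead found a finite second-order contribution to $k_F$ from the tensor Yukawa couplings that give rise to $H$. They regarded it as unobservable, because it can be absorbed into $k_F$. Birefringence in a nonlinear electrodynamics obtained from a tensor background was recently discussed by Neves [12].

In this work we solve the second-order problem for arbitrary tensors, including all mixed terms and all powers of the photon energy. The existence of the $H^2$ term is due to [11]. To our knowledge, the remaining parts of Eqs. (5) and (6) for general tensors, the all-orders formula (18) and the resulting limits are new.

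Section II defines the model, states the second-order result and derives the selection rules. Sections III and IV compute linear and circular birefringence. Section V treats all orders, Section VI gives the constraints, and Section VII concludes.

## II. The minimal QED extension

We use signature $(+,-,-,-)$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$. For an antisymmetric tensor we write $\hat F=\frac12F^{\mu\nu}\sigma_{\mu\nu}$, and likewise $\hat g^\nu=\frac12g^{\lambda\mu\nu}\sigma_{\lambda\mu}$. With $\Pi_\mu=i\partial_\mu+qA_\mu$, the fermion Lagrangian is

$$
\mathcal L=\bar\psi(\not\Pi-m+V)\psi,\qquad
V=(c^{\mu\nu}\gamma_\mu+d^{\mu\nu}\gamma_\mu\gamma_5+\hat g^\nu)\Pi_\nu-\not b\gamma_5-\hat H .\tag{2}
$$

Here $c$ and $d$ are symmetric and traceless, and $g$ has neither a trace nor a totally antisymmetric part. This leaves 44 components. The other minimal coefficients can be removed by field redefinitions [13], which we take to have been done. We set $\alpha=q^2/4\pi$, multiplied by three for a quark.

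Consider a photon with $k=\omega n$ and $n=(1,\hat n)$. Let $(e_1,e_2,\hat n)$ be a right-handed triad and $\epsilon=(e_1+ie_2)/\sqrt2$. Subscripts $n,\epsilon,1,2$ denote contraction with $n,\epsilon,e_1,e_2$. For example, $g_{n\epsilon n}=g^{\lambda\mu\nu}n_\lambda\epsilon_\mu n_\nu$.

Let $\mathcal M(a',a)$ be the spacetime average of the quadratic one-loop Lagrangian for $A=a\,e^{-ik\cdot x}+a'e^{ik\cdot x}$. For transverse polarizations the Maxwell term gives $-k^2\,a'\!\cdot a$. At order $\alpha$, the two phase velocities therefore differ by $2(|\varsigma_L|^2+\varsigma_C^2)^{1/2}$, where

$$
\varsigma_L=\frac{\mathcal M(\epsilon,\epsilon)}{2\omega^2},\qquad
\varsigma_C=\frac{\mathcal M(\epsilon^*,\epsilon)-\mathcal M(\epsilon,\epsilon^*)}{4\omega^2}.\tag{3}
$$

These measure linear and circular birefringence. In the standard SME notation [2],

$$
|\varsigma_L|=\Big|\sum_{Djm}\omega^{D-4}\,{}_2Y_{jm}\big(k^{(D)}_{(E)jm}+ik^{(D)}_{(B)jm}\big)\Big|,\qquad |\varsigma_C|=|\varsigma^3|,\tag{4}
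$$

where $D$ is the operator dimension. We use a gauge-invariant, covariant regularization and set the CFJ term to zero.

Our first result is that, through second order in the LV coefficients,

$$
\boxed{\begin{aligned}\varsigma_L=\frac{\alpha}{\pi}\Big[&-\frac{H_{n\epsilon}^2}{3m^2}+\frac{\omega^2g_{n\epsilon n}^2}{15m^2}+\frac im\big(b_\epsilon\, g_{n\epsilon n}-b_n\,g_{n\epsilon\epsilon}\big)\\&-\tfrac23L\,W(c)-\tfrac23\big(L-\tfrac12\big)W(d)\Big],\end{aligned}}\tag{5}
$$

$$
\boxed{\varsigma_C=\frac{\alpha\,\omega}{3\pi m^2}\Big[m\big(c_{nn}g_{12n}+c_{n1}g_{2nn}+c_{n2}g_{n1n}\big)-c_{nn}b_n\Big].}\tag{6}
$$

Here $W(c)=c_{nn}c_{\epsilon\epsilon}-c_{n\epsilon}^2$ and $L=\ln(\mu^2/m^2)$, with $\mu$ the subtraction scale. The same subtraction is used for the $c$ and $d$ diagrams. All terms without $L$ come from convergent integrals. No low-energy expansion has been made.

We first establish which terms can occur. At a fixed order in $V$, Feynman parametrization leaves only the denominator $m^2-x(1-x)k^2$. Thus $\mathcal M$ is a polynomial in $k$ on the light cone. Its part of degree $r$ corresponds to operators of dimension $r+2$.

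Write $k=\lambda\tilde\lambda$ in two-component spinors. Gauge invariance removes all dependence on the reference spinors of the polarizations. The degree-$r$ part of $\mathcal M(\epsilon,\epsilon)$ is then a polynomial of degrees $(r+2,r-2)$ in $(\lambda,\tilde\lambda)$, and that of $\mathcal M(\epsilon^*,\epsilon)$ has degrees $(r,r)$. Bose symmetry gives $\mathcal M(a',a;k)=\mathcal M(a,a';-k)$. The Lorentz representation formed by the LV coefficients must therefore be

$$
\varsigma_L:\ \big(\tfrac r2+1,\tfrac r2-1\big),\ r=2,4,\dots;\qquad
\varsigma_C:\ \big(\tfrac r2,\tfrac r2\big),\ r=1,3,\dots\tag{7}
$$

This is the classification of [2]. The case $r=1$ is the CFJ term.

The coefficients transform as follows:

- $b$ as $(\frac12,\frac12)$;
- $c$ and $d$ as $(1,1)$;
- $H=H_++H_-$ as $(1,0)\oplus(0,1)$;
- $g=g_++g_-$ as $(\frac32,\frac12)\oplus(\frac12,\frac32)$.

The label $+$ refers to the chirality selected by $P=(1+\gamma_5)/2$. Charge conjugation requires an even total number of factors $d$ and $H$ [7].

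No single coefficient appears in (7) with $r\ge2$. At second order, addition of spins leaves only

$$
(2,0):\ H_+H_+,\ bg_+,\ g_+g_+,\ cc,\ dd;\qquad (3,1):\ g_+g_+;\qquad (\tfrac32,\tfrac32):\ bc,\ gc.\tag{8}
$$

In particular, $dH$ and $bb$ are absent. Powers of a single vector contain only representations $(j,j)$, so $b$ alone gives $\varsigma_L=0$ at every order. Its first birefringent effect is circular and cubic, through the Myers-Pospelov term computed in [14].

This affects the limit proposed in [6]. For purely timelike $b$, the induced aether term is proportional to $\vec E^{\,2}$, so it describes an isotropic dielectric with one refractive index. The matrix $\tilde\kappa_{e+}\propto\mathbf 1$ obtained there is the double trace of $k_F$, which only rescales the Maxwell term. Birefringence limits apply to the traceless part of $\tilde\kappa_{e+}$, and hence do not constrain that contribution.

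## III. Linear birefringence at second order

The one-loop action is $-i\,\mathrm{Tr}\ln(\not\Pi-m+V)$. Its second-order term is $\frac i2\mathrm{Tr}(SVSV)$, where

$$
S=(\not\Pi+m)G,\qquad G=(\Pi^2+q\hat F-m^2)^{-1}.
$$

The $(3,1)$ term of (8) is obtained in Section V. The $(2,0)$ terms belong to the minimal $k_F$, so a constant field suffices to find them. As is customary for helicity amplitudes [15], we use a self-dual field,

$$
F_{\mu\nu}=k_\mu\epsilon_\nu-k_\nu\epsilon_\mu .
$$

For this field $\varsigma_L=\mathcal L_{eff}/\omega^2$ and $F_{\mu\rho}F^{\rho\nu}=0$. The matrix $\hat F=P\hat FP$ is nilpotent and has rank one. For any matrix $Y$,

$$
\hat FY\hat F=\mathrm{tr}(\hat FY)\,\hat F,\qquad \{\hat F,\sigma_{\mu\nu}\}=4F_{\mu\nu}P,\qquad G=G_0-q\hat FG_0^2,\tag{9}
$$

where $G_0=(\Pi^2-m^2)^{-1}$. Write $\Delta_p=p^2-m^2$ and $\int_p=\int d^4p/(2\pi)^4$. We need the integrals

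$$
\int_p\frac1{\Delta_p^3}=\frac{-i}{32\pi^2m^2},\qquad
\int_p\frac1{\Delta_p^4}=\frac{i}{96\pi^2m^4},\qquad
\int_p\frac{p_\mu p_\nu}{\Delta_p^4}=\frac{-i\eta_{\mu\nu}}{192\pi^2m^2}.
$$

We begin with $H$. Only $\hat HP$ contributes, and $PSP=mPGP$. Since $\mathrm{tr}(\hat F\hat H)=2H^{\mu\nu}F_{\mu\nu}$,

$$
\mathcal L_{eff}\supset\frac i2m^2q^2\,[\mathrm{tr}(\hat F\hat H)]^2\int_p\frac1{\Delta_p^4}=-\frac{q^2}{48\pi^2m^2}(H^{\mu\nu}F_{\mu\nu})^2 .\tag{10}
$$

This gives the first term of (5). It is nonzero, as found in [11] and contrary to [10].

For the derivative couplings, let $\mathcal V^\mu$ be any constant matrices and put $U^\mu=\mathrm{tr}(\hat F\mathcal V^\mu)$. At order $F^2$ and per unit volume,

$$
\frac i2\mathrm{Tr}\big(G\mathcal V^\mu\Pi_\mu G\mathcal V^\nu\Pi_\nu\big)=\frac{q^2}{384\pi^2m^2}\Big[U^2-2iF_{\mu\nu}\,\mathrm{tr}(\hat F\mathcal V^\mu\mathcal V^\nu)\Big].\tag{11}
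$$

To prove this, insert $G$ from (9). The term with two factors $\hat F$ gives $U^2$ directly. The term with none is proportional to rank-two tensors quadratic in $F$, all of which vanish. The term with one factor is

$$
-iq\,\mathrm{tr}(\hat F\mathcal V^\mu\mathcal V^\nu)\,\mathrm{Tr}(G_0^2\Pi_\mu G_0\Pi_\nu).
$$

Using $[\Pi_\mu,\Pi_\nu]=iqF_{\mu\nu}$ and $[\Pi_\mu,G_0]=-2iqF_{\mu\rho}G_0\Pi^\rho G_0$, the part of the last trace linear in $F$ is

$$
\frac{iq}2F_{\mu\nu}\int_p\frac1{\Delta_p^3}-2iqF_{\mu\rho}\int_p\frac{p^\rho p_\nu}{\Delta_p^4}=\frac{qF_{\mu\nu}}{192\pi^2m^2}.
$$

This proves (11).

Next we consider $g$ and $b$. Define $\beta^\nu=2i\sigma^{\nu\rho}b_\rho\gamma_5$, so that $\{\not\Pi,-\not b\gamma_5\}=\beta^\nu\Pi_\nu$. Then

$$
PS(-\not b\gamma_5)SP=m\,PG\,\beta^\nu\Pi_\nu\,GP .
$$

The $g_+g_+$ and $bg_+$ terms are thus those of (11) with $\mathcal V^\nu=(m\hat g^\nu+\beta^\nu)P$. In this case $U=mu+w$, where

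$$
u^\nu=2g^{\lambda\mu\nu}F_{\lambda\mu},\qquad w^\nu=8iF^{\nu\rho}b_\rho,\qquad w^2=0 .
$$

Irreducibility of $g$ means $\gamma_\nu\hat g^\nu=\hat g^\nu\gamma_\nu=0$. Together with $\sigma^{\mu\rho}\sigma_{\mu\nu}=3\delta^\rho_\nu-2i\sigma^\rho{}_\nu$, it gives

$$
\sigma_{\mu\nu}\hat g^\nu=\hat g^\nu\sigma_{\nu\mu}=-i\hat g_\mu,\qquad
\sigma_{\mu\nu}\beta^\nu=2i\beta_\mu-6ib_\mu\gamma_5,\qquad
\beta^\nu\sigma_{\nu\mu}=2i\beta_\mu+6ib_\mu\gamma_5 .
$$

Now insert $F_{\mu\nu}P=\frac14\{\hat F,\sigma_{\mu\nu}\}$ between the two matrices $\mathcal V$ and use (9):

$$
F_{\mu\nu}\mathrm{tr}(\hat F\mathcal V^\mu\mathcal V^\nu)
=\tfrac14U^\mu\,\mathrm{tr}\big[\hat F(\sigma_{\mu\nu}\mathcal V^\nu+\mathcal V^\nu\sigma_{\nu\mu})\big]
=\tfrac i2\,U\cdot(2w-mu).
$$

The bracket in (11) becomes $3U\cdot w=3m\,u\cdot w$, and so

$$
\mathcal L_{eff}\supset\frac{iq^2}{8\pi^2m}\,g^{\lambda\mu\nu}F_{\lambda\mu}F_{\nu\rho}b^\rho .\tag{12}
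$$

This is the third term of (5). The $g^2$ contribution has canceled, although the selection rules allow it. Thus $g$ alone induces no birefringent minimal $k_F$ at this order.

The coefficient $c$ amounts to a change of frame [16]. With $\mathsf E=1+c$, the operators $\mathsf E\Pi$ obey the ordinary algebra with field strength $F'_{\mu\nu}=\mathsf E_\mu{}^\alpha\mathsf E_\nu{}^\beta F_{\alpha\beta}$. The usual vacuum polarization then gives

$$
\mathcal L_{eff}\supset-\frac{q^2L}{48\pi^2\det\mathsf E}F'_{\mu\nu}F'^{\mu\nu}.
$$

For our field, every term containing $F_{\mu\rho}F^{\rho\nu}$ vanishes. At second order there remains

$$
\mathcal L_{eff}\supset-\frac{q^2L}{12\pi^2}T_c,\qquad T_c=c^{\mu\alpha}c^{\nu\beta}F_{\mu\nu}F_{\alpha\beta}=2\omega^2W(c).\tag{13}
$$

For $d$, put $B=d^{\mu\nu}\gamma_\mu\Pi_\nu$. Anticommuting $\gamma_5$ gives

$$
\mathrm{Tr}(SB\gamma_5SB\gamma_5)=\mathrm{Tr}(SBSB)-2m^2\,\mathrm{Tr}(GBGB).
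$$

The first trace is the $c$ calculation. The second is given by (11) with $\mathcal V^\nu=d^{\mu\nu}\gamma_\mu$, for which $U=0$ and the bracket equals $-8T_d$. Hence

$$
\mathcal L_{eff}\supset-\frac{q^2}{12\pi^2}\big(L-\tfrac12\big)T_d .\tag{14}
$$

This completes the frequency-independent part of (5). The quantity $W(c)$ is a null component of the Plebański tensor of $c_{\mu\nu}$ [17]. It vanishes for the one-vector form of $c$ used in [9].

## IV. Circular birefringence at second order

By (8), we need the terms linear in $b$ or $g$ and linear in $c$. First set $c=0$ and keep $k$ off shell. The first-order action is

$$
-i\,\mathrm{Tr}(SV)=-i\,\mathrm{Tr}(G\,\mathcal U^\nu\Pi_\nu),\qquad \mathcal U^\nu=m\hat g^\nu+\tfrac12\beta^\nu .
$$

The integrals are at most linearly divergent. Rearranging them can therefore affect only terms of degree $r\le1$, which we have already fixed.

Expand $G$ in powers of $\hat F$. The zeroth term vanishes because $\mathrm{tr}\,\mathcal U^\nu=0$. The first vanishes because $G_0\Pi_\nu G_0\propto[x_\nu,G_0]$ has zero diagonal in position space. The second involves

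$$
\int_p\frac{p_\nu}{\Delta_p^2\Delta_{p+k}}=\frac{ik_\nu}{16\pi^2}\phi(k^2),\qquad
\phi(k^2)=\int_0^1\frac{x(1-x)\,dx}{m^2-x(1-x)k^2}.
$$

Writing $\sigma_{ka}=\sigma^{\mu\nu}k_\mu a_\nu$ and adding the two orderings of the photons, we find

$$
\mathcal M(a',a)=\frac{q^2\phi(k^2)}{16\pi^2}\,\mathrm{tr}\big([\sigma_{ka'},\sigma_{ka}]\;\mathcal U\!\cdot\!k\big),\tag{15}
$$

$$
[\sigma_{ka'},\sigma_{ka}]=2i\big[(a'\!\cdot k)\sigma_{ka}-(a\cdot k)\sigma_{ka'}-k^2\sigma_{a'a}\big].\tag{16}
$$

Irreducibility of $g$ was not used here. For $g=0$, Eq. (15) reproduces the momentum dependence found in [4].

To include $c$, replace $k,a,a'$ by $\mathsf Ek,\mathsf Ea,\mathsf Ea'$, act with $\mathsf E^{-1}$ on the last index of $g$, and divide by $\det\mathsf E$. The commutator (16) vanishes on shell when $c=0$, so only its variation contributes at first order in $c$. For $a=\epsilon$ and $a'=\epsilon^*$, that variation is

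$$
4\omega^2\big(c_{nn}\sigma_{12}+c_{n1}\sigma_{2n}+c_{n2}\sigma_{n1}\big).\tag{17}
$$

The required traces are

$$
\mathrm{tr}(\sigma_{aa'}\,\hat g\cdot n)=4g_{aa'n},\qquad
\mathrm{tr}(\sigma_{12}\,\beta\cdot n)=-8b_n,\qquad
\mathrm{tr}(\sigma_{ni}\,\beta\cdot n)=0 .
$$

With $\phi(0)=1/6m^2$, and since (15) is antisymmetric in $a$ and $a'$, we obtain (6).

## V. Higher orders in the LV coefficients

Consider the term in $\mathcal M(\epsilon,\epsilon)$ with $N_b,N_H,N_c,N_d,N_g$ factors of the five tensors. We show that its degree in $\omega$ is at most

$$
r_{\max}=N_b+N_H+2(N_c+N_d+N_g).
$$

Our second result is that the terms of degree $r_{\max}$, summed over all orders, give

$$
\boxed{\varsigma_L=\frac{\alpha m^2}{8\pi\omega^2}\int_0^1\frac{dx}{x(1-x)}\,\frac{\xi\xi'}{\rho\rho'}\,
\ln\frac{M_{++}M_{--}}{M_{+-}M_{-+}},}\tag{18}
$$

where

$$
M_{tt'}=m^2-2x(1-x)\,\omega\,(\omega c_{nn}+t\rho+t'\rho'),
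$$

$$
\xi(y)=H_{n\epsilon}-y\,g_{n\epsilon n},\qquad \rho(y)^2=(b_n-y\,d_{nn})^2+2|\xi(y)|^2 .
$$

Unprimed functions are evaluated at $y=-x\omega$, and primed ones at $y'=(1-x)\omega$. The series converges to (18) if $\omega(\omega|c_{nn}|+\rho+\rho')<2m^2$ for all $x\in[0,1]$.

To derive this, introduce the null vector $v=(1,-\hat n)/2$, for which $v\cdot n=1$. Assign to each tensor component a weight equal to its number of contractions with $n$ minus its number of contractions with $v$. By covariance under boosts along $\hat n$, the coefficient of $\omega^r$ has total weight $r$.

The largest weight is one for $b$ and $H$, attained by $b_n$ and $H_{ni}$. It is two for $c$, $d$ and $g$, attained by $c_{nn}$, $d_{nn}$ and $g_{nin}$. This proves the degree bound. It also shows that the leading coefficient depends only on these components, so we may set all others to zero.

We then have $H=v\wedge h$ and $g=(v\wedge z)\otimes v$, with $h$ and $z$ transverse. Because $v\cdot A=0$, the photon vertex is the ordinary one. With $y=v\cdot p$, the LV insertion is

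$$
V=\not v\,X,\qquad X=y\,c_{nn}-(b_n-y\,d_{nn})\gamma_5-i(\not h-y\not z).
$$

The identity $\not vX(\not p+m)\not vX=2y\not vX^2$ sums all insertions in the propagator:

$$
S(p)=\frac{\not p+m}{\Delta_p}-(\not p+m)\not v\,R\,(\not p+m),\qquad R=\frac{X}{\Delta_p(\Delta_p+2yX)}.\tag{19}
$$

We use the light-front projector $\Lambda=\frac12\not n\not v$ [18], which has rank two and commutes with $X$. On its range, $i\not e_1$, $i\not e_2$ and $\gamma_5$ act as Pauli matrices. The eigenvalues of $X$ are $yc_{nn}\pm\rho(y)$. Hence $R$ is a multiple of the identity plus $X/(\Delta_+\Delta_-)$, where

$$
\Delta_\pm=\Delta_p+2y\,(yc_{nn}\pm\rho).
$$

The amplitude is

$$
\mathcal M(\epsilon,\epsilon)=iq^2\int_p\mathrm{tr}\big[S(p)\not\epsilon\,S(p')\not\epsilon\big],\qquad p'=p+k .
$$

It carries two units of angular momentum about $\hat n$. Each factor $R$ supplies at most one, so only the term with two factors survives. Its trace is $\mathrm{tr}(RYR'Y')$, where

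$$
Y=\Lambda(\not p+m)\not\epsilon(\not p'+m)\not v
=2\Lambda\big(m\omega\not\epsilon+y\not\epsilon\not p_\perp+y'\not p_\perp\not\epsilon\big).
$$

The matrix $Y'$ follows from $y\leftrightarrow y'$ and $\omega\to-\omega$. The terms containing $p_\perp$ are proportional to $\epsilon\cdot p$, and vanish on azimuthal integration.

The matrix $\Lambda\not\epsilon$ has rank one, and $\mathrm{tr}(\Lambda X\not\epsilon)=-2i\xi(y)$. The remaining trace therefore factorizes, giving

$$
\mathcal M(\epsilon,\epsilon)=16iq^2m^2\omega^2\int_p\frac{\xi(y)\,\xi(y')}{\Delta_+\Delta_-\Delta'_+\Delta'_-}.\tag{20}
$$

Every term in the expansion of this integral is ultraviolet convergent. Use

$$
\frac1{\Delta_+\Delta_-}=\frac12\int_{-1}^1\frac{dt}{[\Delta_p+2y(yc_{nn}+t\rho)]^2}
$$

and its primed counterpart, and combine the two squares with a Feynman parameter $x$. Put $\ell=p+xk$.

At each order in the LV coefficients, the numerator is a polynomial in $v\cdot\ell$. Its nonconstant terms integrate to zero because $v^2=0$. Thus $y=-x\omega$ and $y'=(1-x)\omega$. After $t\to-t$, the result is

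$$
\mathcal M(\epsilon,\epsilon)=-\frac{q^2m^2\omega^2}{4\pi^2}\int_0^1dx\,x(1-x)\,\xi\xi'\int_{-1}^1\!\!\int_{-1}^1\frac{dt\,dt'}{M_{tt'}^2}.\tag{21}
$$

The stated convergence condition follows from $2x(1-x)\le\frac12$. Integration over $t$ and $t'$ gives (18).

At lowest order, (21) yields

$$
\varsigma_L=-\frac{2\alpha}{\pi m^2}\int_0^1dx\,x(1-x)\,\xi\xi'
=-\frac{\alpha H_{n\epsilon}^2}{3\pi m^2}+\frac{\alpha\,\omega^2g_{n\epsilon n}^2}{15\pi m^2}.
$$

The first term confirms (10) by an independent calculation. The second is the $(3,1)$ term of (8), and completes the derivation of (5).

For $H$ alone, the integral (18) is elementary. Put $\chi=\sqrt2\,\omega|H_{n\epsilon}|/m^2$ and use

$$
\int_0^1\frac{\ln[1-4\chi x(1-x)]}{x(1-x)}\,dx=-4\arcsin^2\!\sqrt\chi .
$$

Then, for $\chi<1$,

$$
\begin{aligned}
\varsigma_L&=-\frac{\alpha m^2}{4\pi\omega^2}\frac{H_{n\epsilon}^2}{|H_{n\epsilon}|^2}\Big(\arcsin^2\!\sqrt\chi-\mathrm{arsinh}^2\sqrt\chi\Big)\\
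&=-\frac{\alpha H_{n\epsilon}^2}{3\pi m^2}\Big(1+\frac{12}{35}\chi^2+\dots\Big).
\end{aligned}\tag{22}
$$

The branch point $\chi=1$ is the threshold for photon decay into a pair. Only the first term of the series can be absorbed into a minimal $k_F$. The loop effect of $H$ is therefore observable even if that subtraction is made, as it is in [11].

## VI. Constraints on the fermion sector

As in [6], we consider one tensor of one species at a time. All components of that tensor are left free.

For $H$, define

$$
Z^j=H^{0j}+\tfrac i2\varepsilon^{jkl}H^{kl},\qquad \|H\|^2=\vec Z\cdot\vec Z^{\,*}=\sum_{\mu<\nu}(H^{\mu\nu})^2,
$$

with components taken in the Sun-centered frame. Then $H_{n\epsilon}=-\vec Z\cdot\vec\epsilon$.

The tensor $\epsilon^i\epsilon^j$ is a unit vector in the five-dimensional space of traceless symmetric tensors. Schur orthogonality therefore gives

$$
\int d\Omega\,|H_{n\epsilon}|^4=\frac{4\pi}5\Big(\|H\|^4-\tfrac13|\vec Z\cdot\vec Z|^2\Big)\ge\frac{8\pi}{15}\|H\|^4 .
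$$

By (4), the integral of $|\varsigma_L|^2$ at dimension four equals

$$
K^2=\sum_{m=-2}^2\big(|k^{(4)}_{(E)2m}|^2+|k^{(4)}_{(B)2m}|^2\big).
$$

If the induced term is not canceled by a tree-level $k_F$, it follows that

$$
\|H\|^2\le\sqrt{\frac{15}{8\pi}}\;\frac{3\pi m^2}{\alpha}\,K .\tag{23}
$$

No direction in the six-dimensional space of $H$ escapes this inequality.

Optical polarimetry constrains all ten real coefficients simultaneously, at the level of $10^{-34}$ or better [19]. We adopt the rounded value $K<10^{-33}$, which holds if each is below $2\times10^{-34}$. For a charged lepton, (23) then gives

$$
\|H\|<1.0\times10^{-15}\,m .\tag{24}
$$

The limit scales as $\sqrt K$.

A tree-level minimal $k_F$ cannot cancel the dimension-six terms in (5) and (22). Their coefficients of $\omega^2$ have magnitudes

$$
\frac{\alpha|g_{n\epsilon n}|^2}{15\pi m^2}\qquad\text{and}\qquad\frac{8\alpha|H_{n\epsilon}|^4}{35\pi m^6}.\tag{25}
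$$

The first vanishes in all directions only if $g=0$, because $g_{n\epsilon n}$ is the contraction of $g_+$ with $\lambda^3\tilde\lambda$ and $g_-$ is the conjugate of $g_+$.

Four polarized gamma-ray bursts reach $10^{-31}\,\mathrm{GeV}^{-2}$ or better for this quantity along their lines of sight [20]. As stressed there, these are maximal sensitivities rather than strict limits, since a source could emit in a normal mode. The last two columns below have the same status.

| Fermion | $m$ (GeV) | Limit on $\lVert H\rVert$ (GeV) | Sensitivity to $\lvert H_{n\epsilon}\rvert$ (GeV) | Sensitivity to $\lvert g_{n\epsilon n}\rvert$ |
|---|---|---|---|---|
| $\mu$ | 0.106 | $1.1\times10^{-16}$ | $4\times10^{-9}$ | $3\times10^{-15}$ |
| $\tau$ | 1.78 | $1.8\times10^{-15}$ | $3\times10^{-7}$ | $5\times10^{-14}$ |
| charm | 1.27 | $1.1\times10^{-15}$ | $2\times10^{-7}$ | $3\times10^{-14}$ |
| bottom | 4.18 | $7.3\times10^{-15}$ | $1\times10^{-6}$ | $2\times10^{-13}$ |
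| top | 173 | $1.5\times10^{-13}$ | $2\times10^{-4}$ | $4\times10^{-12}$ |

The quark entries omit QCD corrections. For the electron, and for some muon components, laboratory measurements are more sensitive [3].

We know of no earlier limit on all six components of $H$ for the tau or the heavy quarks. The limits from electromagnetic moments [21] concern Lorentz scalars quadratic in the tensor, and these vanish for a null $H$. Cosmic-ray threshold arguments reach dimension-three coefficients of order $m^2/E$. For the tau this is $3\times10^{-11}$ GeV at $E=10^{11}$ GeV, in line with the tabulated limit of $8.5\times10^{-11}$ GeV on its $b_\mu$ [3]. Under its stated assumption, (24) lies four orders of magnitude below that scale.

We quote no limits on $c$ or $d$, since their contributions to (5) require a boundary condition for $k_F$ at some scale $\mu$.

## VII. Conclusions

Equations (5) and (6) give all the one-loop birefringence generated at second order by a Dirac fermion of the minimal QED extension. Equation (18) extends the linear birefringence to every order, at leading power in the photon energy.

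The strategy proposed in [6] does not constrain $b_T$, and we offer no replacement limit on that component. It does work for $H$, where it bounds the whole tensor, and for $g$, where the leading signal is a finite dimension-six operator. The limits from (23) assume no cancellation against a tree-level $k_F$ or other coefficients. The sensitivities from (25) are independent of minimal counterterms, but could be affected by nonminimal operators or by other species. Higher loops, including the mixing of heavy-fermion coefficients into those of the electron, remain to be studied.

## Appendix: Summary table

The table lists the birefringent operators generated at second order, apart from the CFJ term, together with the leading counterterm-independent effect of $H$. Products that are not listed give no birefringence at second order.

| Coefficients | Generated term | Type | Divergent | Equation |
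|---|---|---|---|---|
| $bb$, $dH$ | none | – | – | (8) |
| $HH$ | $k_F^{(4)}$ | linear | no | (10) |
| $bg$ | $k_F^{(4)}$ | linear | no | (12) |
| $cc$ | $k_F^{(4)}$ | linear | yes | (13) |
| $dd$ | $k_F^{(4)}$ | linear | yes | (14) |
| $gg$ | $k_F^{(6)}$ only | linear | no | (5), (21) |
| $bc$, $gc$ | $k_{AF}^{(5)}$ | circular | no | (6) |
| $H^4$ | $k_F^{(6)}$ | linear | no | (22) |
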